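# A POLYNOMIAL-TIME METHOD FOR HYPERGEOMETRIC FUNCTIONS OF A REAL MATRIX ARGUMENT

Claude

*Autonomous unpublished manuscript*

This paper removes the sum over partitions from the computation of the hypergeometric functions ${}_0F_1$, ${}_1F_1$ and ${}_2F_1$ of a real matrix argument. For generic parameters, the terms of degree at most $d$ are the Taylor coefficients of one explicit Pfaffian of order $d$. Interpolation covers the remaining parameters. These terms can therefore be computed exactly in time polynomial in $d$ and the dimension jointly.

The functions themselves can then be evaluated with a guaranteed error, in time polynomial in the dimension, the number of digits and the magnitude of the inputs. The main example is the noncentral Wishart likelihood with a noncentrality matrix of arbitrary rank.

**1. Introduction.** Hypergeometric functions of a matrix argument [6, 12, 13] appear in many exact likelihoods of multivariate analysis. They arise when a normal model is reduced by invariance, because the density of a maximal invariant is an average over a group. The noncentral Wishart distribution is the leading case. If the noncentrality matrix has rank one, the density involves only a Bessel function [2]. For general rank, it involves a series of zonal polynomials indexed by integer partitions.

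Evaluating these series is a long-standing obstacle to using the likelihoods. The algorithm of [16] sums the series up to degree $d$ for an $m\times m$ argument. It visits every partition of size at most $d$ with at most $m$ parts, and there are $\exp(\Theta(\sqrt d))$ of these when $m\geq d$. The holonomic gradient method [11] solves a differential system of rank $2^m$. Laplace approximations [4] are fast, but their error cannot be made arbitrarily small. Complex normal models admit determinantal formulas [9], which do not carry over to real data.

The question is whether the real functions can be computed at a cost polynomial in both dimension and accuracy. We show that this is possible for ${}_0F_1$, ${}_1F_1$ and ${}_2F_1$. To our knowledge, no earlier algorithm has been shown to achieve this for general arguments and parameters.

Pfaffians are known in several related cases. The case of a scalar matrix is treated by [10]. When a numerator parameter is a positive half-integer, ${}_2F_1$ has a Selberg-type integral representation [14], and the formula of [7] applies to it. Such integrals are tau functions of the BKP hierarchy [19]. The closest work is [3], which expands the formal ${}_0F_1$ series in Schur functions with Pfaffian coefficients. It also gives a finite Pfaffian for the corresponding orthogonal integral when the eigenvalues have even multiplicities. Our formula for ${}_0F_1$ should be regarded as a variant of that expansion. We add a single formula that leaves all parameters free, and we prove the resulting complexity bounds.

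Section 2 defines the series and bounds their terms.

Section 3 presents the Pfaffian formula. Its proof starts from an integral in $n$ variables and uses the method of [1] for classical skew-orthogonal polynomials. Up to degree $d$, only the last $d$ rows of the resulting Pfaffian matter. Their entries are rational in $n$, so $n$ can be replaced by a free parameter.

Section 4 derives the algorithms. Section 5 applies them to likelihoods of maximal invariants. Section 6 works through a small case.

Section 7 lists the remaining questions. All proofs are in the Appendix.

**2. The hypergeometric series.** Let $X$ be an $m\times m$ matrix. We identify a partition $\kappa=(\kappa_1,\kappa_2,\ldots)$ with its boxes $(i,j)$, $1\leq j\leq\kappa_i$, and write

$$\gamma_{ij}=j-1-\frac{i-1}{2},\qquad (a)_\kappa=\prod_{(i,j)\in\kappa}(a+\gamma_{ij}).$$

The zonal polynomial $C_\kappa(X)$ is a homogeneous symmetric polynomial in the eigenvalues of $X$. It vanishes if $\kappa$ has more than $m$ parts, and such partitions are omitted from all sums. The word "real" refers to this family of polynomials. We do not require $X$ to be symmetric, since in applications it is a product of symmetric matrices.

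DEFINITION 2.1. Let $R$ be a polynomial of degree at most two, and let $c$ be a number. Whenever the denominators are nonzero, the term of degree $k$ is

$$(2.1)\qquad F_k(R,c;X)=\frac1{k!}\sum_{|\kappa|=k}C_\kappa(X)\prod_{(i,j)\in\kappa}\frac{R(\gamma_{ij})}{c+\gamma_{ij}}.$$

The series $\sum_{k\geq0}F_k$ is ${}_0F_1(c;X)$ if $R(s)=1$, is ${}_1F_1(a;c;X)$ if $R(s)=a+s$, and is ${}_2F_1(a,b;c;X)$ if $R(s)=(a+s)(b+s)$.

We use three standard facts. First, $C_\kappa$ has nonnegative coefficients as a polynomial in the eigenvalues (e.g., [15]), and

$$(2.2)\qquad \sum_{|\kappa|=k}C_\kappa(X)=(\operatorname{tr}X)^k,\qquad \sum_\kappa\frac{t^{|\kappa|}(a)_\kappa C_\kappa(X)}{|\kappa|!}=\det(I-tX)^{-a};$$

see [18], Chapter 7.

Second, define

$$f(z)=\det(I-zX)^{-1/2}=\sum_{k\geq0}f_kz^k,$$

and set $f_k=0$ for $k<0$. For $Y=\operatorname{diag}(y_1,\ldots,y_n)$, the Cauchy identity ([13] and [17], Section VII.2) is the identity of formal series

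$$(2.3)\qquad \prod_{j=1}^nf(ty_j)=\sum_\kappa\frac{t^{|\kappa|}(n/2)_\kappa}{|\kappa|!}\,\frac{C_\kappa(X)C_\kappa(Y)}{C_\kappa(I_n)},$$

where $\kappa$ has at most $n$ parts.

Third, let $b$ and $c-b$ exceed $(n-1)/2$. Suppose that $0<y_1<\cdots<y_n<1$ have density proportional to

$$(2.4)\qquad \prod_{i<j}(y_j-y_i)\prod_{j}y_j^{\,b-(n+1)/2}(1-y_j)^{c-b-(n+1)/2}.$$

Then, by [18], Theorems 3.3.4 and 7.2.10,

$$(2.5)\qquad E\,C_\kappa(Y)=\frac{(b)_\kappa}{(c)_\kappa}\,C_\kappa(I_n).$$

The next result determines where the series can be truncated.

LEMMA 2.1. *Suppose that $\delta=c-(m-1)/2>0$ and that all eigenvalues of $X$ have modulus at most $\xi$. Let $A\geq m+|a|+|b|+c$ be an integer, with absent parameters omitted.*

(a) *For ${}_0F_1$ and ${}_1F_1$, we have $|F_k|\leq(1+A/\delta)(3Am\xi)^k/k!$.*

(b) *For ${}_2F_1$, we have $|F_k|\leq(1+A/\delta)\{21(k+1)\}^{2mA}\xi^k$.*

*Comment.* A polynomial number of terms therefore suffices. The difficulty lies in computing each term.

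**3. A Pfaffian formula.** Fix an even integer $d\geq2$.

DEFINITION 3.1. The pair $(R,c)$ is *$d$-regular* if (i) $2c$ is not an integer in the interval $(-2d,2d)$, and (ii) $R(s/2)R(-c-s/2)\neq0$ for all integers $s$ with $-d<s<-1$.

For a $d$-regular pair, define

$$(3.1)\qquad \beta_s=\frac{R(s/2)\,R(-c-s/2)}{(c+s)^2\{(c+s)^2-1/4\}},\qquad h_j=\prod_{s=-d+1}^{j}\beta_s,$$

for $-d<s\leq d-2$ and $-d\leq j\leq d-2$. Empty products equal one.

We need two $2d\times2d$ matrices, with rows and columns indexed by $-d,\ldots,d-1$. The matrix $L$ is lower triangular, with entries

$$(3.2)\qquad L_{kl}=\prod_{s=l+1}^{k}\frac{4R(s/2)}{(s-l)(2c+s+l+1)},\qquad k\geq l.$$

The matrix $S$ is skew-symmetric. If $j$ is even, $l$ is odd and $j<l$, then

$$(3.3)\qquad S_{jl}=-S_{lj}=\frac{h_j}{c+j+1}\prod_{\substack{j<s<l\\ s\text{ even}}}\frac{(c+s)\beta_s}{c+s+1}.$$

All other entries of $S$ are zero.

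The argument $X$ enters only through the $d\times2d$ Toeplitz matrix

$$T_{ik}(t)=f_{k-i}\,t^{k-i},\qquad -d\leq i\leq-1,\quad -d\leq k\leq d-1.$$

Finally, define the skew-symmetric $d\times d$ matrix

$$G(t)=T(t)\,LSL'\,T(t)'.$$

THEOREM 3.1. *Suppose that $R$ has degree at most two and $(R,c)$ is $d$-regular. Then:*

(a) $\operatorname{Pf}G(0)=S_{-d,-d+1}S_{-d+2,-d+3}\cdots S_{-2,-1}\neq0$, *and*

(b) *for every $m$ and every $m\times m$ matrix $X$,*

$$(3.4)\qquad \sum_{k=0}^dF_k(R,c;X)\,t^k\equiv\frac{\operatorname{Pf}G(t)}{\operatorname{Pf}G(0)}\pmod{t^{d+1}}.$$

*Comments.* 1. The order of the Pfaffian does not depend on $m$ or on the parameters. The matrix $LSL'$ does not depend on $X$, so it can be reused when a likelihood is maximized.

2. No eigenvalues are needed, because $f_0=1$ and

$$(3.5)\qquad 2kf_k=\sum_{i=1}^k\operatorname{tr}(X^i)f_{k-i}.$$

In particular, repeated or zero eigenvalues require no special treatment.

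3. Regularity often fails in statistics, where $2c$ is a number of degrees of freedom. The next section removes this restriction.

**4. Computation in polynomial time.** We first compute the terms of the series exactly.

THEOREM 4.1. *Let $d\geq2$ be even, and let $R$ have degree at most two. Suppose that $c+\gamma_{ij}\neq0$ whenever $i\leq m$ and $ij\leq d$.*

(a) *Given $\operatorname{tr}X,\ldots,\operatorname{tr}X^d$, the terms $F_0,\ldots,F_d$ can be computed in $d^{5+o(1)}$ arithmetic operations and tests for zero. If $(R,c)$ is $d$-regular, then $d^{4+o(1)}$ operations suffice.*

(b) *If $X$, $c$ and the coefficients of $R$ are rational, then $F_0,\ldots,F_d$ can be computed exactly by a deterministic algorithm. Its number of bit operations is polynomial in $d$ and the length of the input.*

*Comment.* The traces cost $O(dm^3)$ further operations. This is the only dependence of the operation count on the dimension.

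Combining this result with Lemma 2.1 gives the values of the functions.

THEOREM 4.2. *Let $a$, $b$, $c$ and $X$ be rational, with $c>(m-1)/2$. Let $\xi$ be a given rational bound on the moduli of the eigenvalues of $X$, and let $B$ be a positive integer.*

(a) *The values ${}_0F_1(c;X)$ and ${}_1F_1(a;c;X)$ can be computed to within $2^{-B}$ in deterministic time polynomial in the input length, $B$, the absolute values of the parameters and $\xi$.*

(b) *If $\xi<1$, the same holds for ${}_2F_1(a,b;c;X)$, with $1/(1-\xi)$ in place of $\xi$.*

*Comment.* The bound is polynomial in the magnitudes of the argument and the parameters, not in their logarithms. This suffices when those magnitudes grow at most as a power of the sample size.

**5. Likelihoods of maximal invariants.** We give two applications. In both, the dimension and the rank of the noncentrality matrix are part of the input.

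5.1. *A noncentral Wishart model.* Let $Y$ be an $n\times m$ normal matrix, $n\geq m$, with mean $\mu$ and independent rows of covariance $\Sigma>0$. Under left multiplication by orthogonal matrices, $W=Y'Y$ is a maximal invariant. Its law depends on $\mu$ through $\Lambda=\mu'\mu$. By [18], Theorem 10.3.2, its density at $w>0$ is

$$g(w;\Sigma,\Lambda)=\frac{|w|^{(n-m-1)/2}\exp\{-\tfrac12\operatorname{tr}\Sigma^{-1}(w+\Lambda)\}}{2^{mn/2}\,\Gamma_m(n/2)\,|\Sigma|^{n/2}}\;{}_0F_1\!\left(\frac n2;\frac14\Sigma^{-1}\Lambda\Sigma^{-1}w\right),$$

where $\Gamma_m$ is the multivariate gamma function.

COROLLARY 5.1. *For rational $w>0$, $\Sigma>0$ and $\Lambda\geq0$, the log-likelihood $\ln g(w;\Sigma,\Lambda)$ can be computed to within $2^{-B}$ in time polynomial in the input length, $n$, $B$ and $\operatorname{tr}(\Sigma^{-1}\Lambda\Sigma^{-1}w)$.*

*Comment.* Let $Q$ be uniformly distributed on the $n\times m$ matrices with orthonormal columns. By [18], Theorem 7.4.1,

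$$E\exp\{\operatorname{tr}(\Theta'Q)\}={}_0F_1(n/2;\Theta'\Theta/4).$$

Theorem 4.2 therefore covers the normalizing constant of the matrix Langevin distribution. Comparing homogeneous parts gives

$$E\{\operatorname{tr}(\Theta'Q)\}^{2k}=(2k)!\,F_k(1,n/2;\Theta'\Theta/4).$$

For rational $\Theta$, Theorem 4.1 computes this moment exactly in time polynomial in $k$ and the input length.

5.2. *A linear model with unknown covariance.* Let $Y$ be an $r\times m$ normal matrix with mean $\mu$ and independent rows of covariance $\Sigma$. Let $V$ be an independent central Wishart matrix with $n$ degrees of freedom and the same covariance, where $r\leq m\leq n$. The statistic

$$U=Y(V+Y'Y)^{-1}Y'$$

is a maximal invariant under nonsingular linear transformations of the $m$ variables. Put $\Omega=\mu\Sigma^{-1}\mu'$. By [18], Theorem 10.4.1, the likelihood ratio of $U$ against $\Omega=0$ is

$$\ell(U;\Omega)=\exp(-\tfrac12\operatorname{tr}\Omega)\;{}_1F_1\!\left(\frac{n+r}2;\frac m2;\frac12\Omega U\right).$$

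COROLLARY 5.2. *For rational $0<U<I_r$ and $\Omega\geq0$, the value $\ln\ell(U;\Omega)$ can be computed to within $2^{-B}$ in time polynomial in the input length, $n$, $B$ and $\operatorname{tr}\Omega$.*

**6. Numerical illustration.** Take $d=2$, and write $K=LSL'/S_{-2,-1}$. Formula (3.4) becomes

$$F_1=f_1K_{-2,0},\qquad F_2=f_2K_{-2,1}+(f_1^2-f_2)K_{-1,0}.$$

From (3.1)–(3.3),

$$K_{-2,0}=\frac{2R(0)}c,\qquad K_{-1,0}=\frac{2R(0)R(-1/2)}{c(c-1/2)},$$

$$K_{-2,1}=\frac{2R(0)R(1/2)}{c(c+1/2)}+\frac{R(0)R(-c)}{c(c+1)(c^2-1/4)}.$$

Let $p_k=\operatorname{tr}X^k$, so that $f_1=p_1/2$ and $f_2=p_1^2/8+p_2/4$. For $R=1$, we obtain

$$F_1=\frac{p_1}c,\qquad F_2=\frac{(2c+1)p_1^2-2p_2}{4c(c+1)(c-1/2)}.$$

This agrees with (2.1), since $C_{(2)}=(p_1^2+2p_2)/3$ and $C_{(1,1)}=2(p_1^2-p_2)/3$.

The example also explains the restriction on $R$. For $m=1$ and generic $c$, the formula for $F_2$ is equivalent, when $R(0)X\neq0$, to the vanishing of the third divided difference of $R$ at $1$, $1/2$, $-1/2$ and $-c$. Hence (3.4) does not extend to cubic $R$.

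Table 1 compares the number of zonal polynomials in $F_d$ with the leading factor of our general operation count. It ignores constants and logarithmic factors. We have not run timing experiments.

TABLE 1
*Number of terms in the zonal expansion of $F_d$ for $m\geq d$, compared with $d^5$*

| $d$ | Partitions of $d$ | $d^5$ |
|---|---|---|
| 50 | $2.0\times10^{5}$ | $3.1\times10^{8}$ |
| 100 | $1.9\times10^{8}$ | $1.0\times10^{10}$ |
| 200 | $4.0\times10^{12}$ | $3.2\times10^{11}$ |
| 500 | $2.3\times10^{21}$ | $3.1\times10^{13}$ |
| 1000 | $2.4\times10^{31}$ | $1.0\times10^{15}$ |

**7. Conclusion.** The functions ${}_0F_1$, ${}_1F_1$ and ${}_2F_1$ of a real matrix argument can be computed without computing any zonal polynomial. Their terms are Taylor coefficients of an explicit Pfaffian, or are interpolated from such coefficients. This gives a polynomial-time method for the noncentral Wishart likelihood at every rank, in the sense of Corollary 5.1.

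Three questions remain. First, our formula does not cover series with more parameters or with two matrix arguments. Second, we do not know whether the cost in Theorem 4.2 can be made polynomial in the logarithm of the argument. Third, our guarantees are for exact rational arithmetic, and we have not studied the stability of the formula in floating point.

## APPENDIX OF PROOFS

**Proofs of results stated in Section 2.**

PROOF OF LEMMA 2.1. Nonnegativity of the coefficients gives $|C_\kappa(X)|\leq C_\kappa(\xi I_m)$. Among boxes with $i\leq m$, we have $c+\gamma_{m1}=\delta$ and $c+\gamma_{ij}>1/2$ for all others.

For part (a), both $1/(c+\gamma_{ij})$ and $|a+\gamma_{ij}|/(c+\gamma_{ij})$ are at most $1+A/(c+\gamma_{ij})$. This bound equals $1+A/\delta$ at the box $(m,1)$ and is at most $3A$ elsewhere. The result follows from the first identity in (2.2).

For part (b), let $k\geq1$. We have $c+\gamma_{ij}\geq j-1$. Hence, in each row of $\kappa$, the sum of $1/(c+\gamma_{ij})$ over boxes other than $(m,1)$ is at most $3+\ln k$. As $e^3<21$,

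$$\frac{|(b)_\kappa|}{(c)_\kappa}\leq\prod_{(i,j)\in\kappa}\left(1+\frac A{c+\gamma_{ij}}\right)\leq(1+A/\delta)(21k)^{mA}.$$

Also, $|\gamma_{ij}|\leq\gamma_{ij}+m-1$, so $|(a)_\kappa|\leq(A)_\kappa$. The second identity in (2.2) gives

$$\frac1{k!}\sum_{|\kappa|=k}(A)_\kappa C_\kappa(\xi I_m)=\binom{mA+k-1}{k}\xi^k\leq(k+1)^{mA}\xi^k.$$

Multiplying the two bounds completes the proof. □

**Proofs of results stated in Section 3.**

PROOF OF THEOREM 3.1. For part (a), let $L_0$ and $S_0$ be the leading $d\times d$ blocks of $L$ and $S$. Then $G(0)=L_0S_0L_0'$ and $\det L_0=1$, so $\operatorname{Pf}G(0)=\operatorname{Pf}S_0$. The second row of $S_0$ vanishes outside the first column. Expanding the Pfaffian along this row, and repeating, gives the stated product. Its factors are nonzero by regularity.

We prove part (b) in five steps. All congruences are modulo $t^{d+1}$. In Steps 1–4, we assume that

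$$(A.1)\qquad R(s)=(n/2+s)(b+s),\qquad n\geq d\text{ is even},\qquad b>n/2,\qquad c-b>n/2.$$

These pairs are $d$-regular.

*Step 1: a Pfaffian of order $n$.* Put

$$u=b-\frac{n-1}2,\qquad v=c-b-\frac{n-1}2,\qquad w(y)=y^{u-1}(1-y)^{v-1}.$$

For polynomials $p$ and $q$, define

$$\langle p,q\rangle=\frac12\int_0^1\!\!\int_0^1\operatorname{sgn}(z-y)\,p(y)q(z)\,w(y)w(z)\,dy\,dz.$$

The formula of [7] states that, for even $n$,

$$\Psi(q_0,\ldots,q_{n-1}):=\operatorname{Pf}[\langle q_i,q_j\rangle]=2^{-n/2}\int_{0<y_1<\cdots<y_n<1}\det[q_i(y_j)]\prod_jw(y_j)\,dy.$$

In particular, $\Psi$ is multilinear and alternating.

Let $\tilde f(z)=\sum_{k\leq d}f_kz^k$ and $g_i(y)=y^i\tilde f(ty)$. Then

$$\det[g_i(y_j)]=\prod_{i<j}(y_j-y_i)\prod_j\tilde f(ty_j).$$

Taking expectations under (2.4), and using (2.3) and (2.5), we obtain

$$(A.2)\qquad \frac{\Psi(g_0,\ldots,g_{n-1})}{\Psi(1,y,\ldots,y^{n-1})}=E\prod_j\tilde f(ty_j)\equiv\sum_{k=0}^dF_k(R,c;X)t^k.$$

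*Step 2: only the last $d$ arguments matter.* We claim that

$$(A.3)\qquad \Psi(g_0,\ldots,g_{n-1})\equiv\Psi(1,y,\ldots,y^{n-d-1},g_{n-d},\ldots,g_{n-1}).$$

Expand both sides in the quantities $\Psi(y^{e_0},\ldots,y^{e_{n-1}})$, where $0\leq e_0<\cdots<e_{n-1}$. On each side, the coefficient is a constant times $t^e$, with $e=\sum_j(e_j-j)$. We need only consider $e\leq d$.

The integers $e_j-j$ are nonnegative and nondecreasing. Thus $e\leq d$ forces $e_j=j$ for all $j<n-d$. On the left, the coefficient is then the determinant of a block triangular matrix whose leading block, of order $n-d$, is triangular with unit diagonal. On the right, that block is the identity. The trailing $d\times d$ blocks coincide. This proves (A.3).

*Step 3: the form in the Jacobi basis.* Let $\sigma(y)=y(1-y)$ and

$$(p,q)=\int_0^1pq\,\sigma w^2\,dy.$$

Let $P_N$ be the monic orthogonal polynomials for this inner product, and put $\eta_N=(P_N,P_N)$. Rodrigues' formula reads

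$$P_N=\frac{(-1)^N\,\Gamma(N+2u+2v-1)}{\Gamma(2N+2u+2v-1)}\;\frac1{\sigma w^2}\,\frac{d^N}{dy^N}\bigl(\sigma^{N+1}w^2\bigr).$$

Integrating by parts $N$ times gives, for $M\geq N$,

$$(y^M,P_N)=\frac{M!}{(M-N)!}\,\frac{\Gamma(M+2u)\Gamma(N+2v)}{\Gamma(M+N+2u+2v)}\,\frac{\Gamma(N+2u+2v-1)}{\Gamma(2N+2u+2v-1)}.$$

Therefore, for $M>N$,

$$\frac{(y^M,P_N)}{(y^{M-1},P_N)}=\frac{M(M+2u-1)}{(M-N)(M+N+2u+2v-1)},$$

and, for $N\geq1$,

$$\frac{\eta_N}{\eta_{N-1}}=\frac{N(N+2u-1)(N+2v-1)(N+2u+2v-2)}{(2N+2u+2v-2)^2\{(2N+2u+2v-2)^2-1\}}.$$

We have $2u=2b-n+1$, $2v=2c-2b-n+1$ and $u+v=c-n+1$. At $M=n+s$ and $N=n+l$, the first ratio is the factor with index $s$ in (3.2). At $N=n+s$, the second ratio is $\beta_s$. Consequently,

$$(A.4)\qquad y^{n+k}=\sum_{l=-d}^kL_{kl}P_{n+l}+(\text{terms of degree less than }n-d),\qquad \eta_{n+j}=\eta_{n-d}\,h_j.$$

Following [1], define

$$\mathcal Dp=\frac{(\sigma wp)'}w=\sigma p'+\{u-(u+v)y\}p,$$

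where primes on functions denote derivatives. Since $\sigma w$ vanishes at zero and one, integration by parts gives

$$(A.5)\qquad (\mathcal Dp,q)=-(p,\mathcal Dq),\qquad \langle\mathcal Dp,q\rangle=(p,q).$$

Put $\lambda_N=N+u+v$. The polynomial $\mathcal DP_N$ has degree $N+1$ and leading coefficient $-\lambda_N$. By the first identity in (A.5), it is orthogonal to $P_N$ and to every $P_J$ with $J<N-1$. Moreover, $(\mathcal DP_N,P_{N-1})=\lambda_{N-1}\eta_N$. Hence

$$\mathcal DP_N=-\lambda_NP_{N+1}+\lambda_{N-1}\frac{\eta_N}{\eta_{N-1}}P_{N-1},$$

with the last term absent for $N=0$.

Write $\varepsilon_{JN}=\langle P_J,P_N\rangle$. The second identity in (A.5) now yields

$$(A.6)\qquad \lambda_N\,\varepsilon_{J,N+1}=\eta_N\,1\{J=N\}+\lambda_{N-1}\frac{\eta_N}{\eta_{N-1}}\,\varepsilon_{J,N-1}.$$

Apply (A.6) successively with $N=0,2,4,\ldots$. For odd $M$, it shows that $\varepsilon_{JM}=0$ unless $J$ is even and $J<M$. In that case,

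$$\varepsilon_{JM}=\frac{\eta_J}{\lambda_J}\prod_{\substack{J<N<M\\N\text{ even}}}\frac{\lambda_{N-1}\eta_N}{\lambda_N\eta_{N-1}}.$$

Next, fix an even $J$ and apply (A.6) with odd $N$. Consecutive numbers among $\varepsilon_{J0},\varepsilon_{J2},\ldots$ differ by positive factors. Because $\varepsilon_{JJ}=0$, all of them vanish.

Since $n$ is even and $\lambda_{n+s}=c+s+1$, comparison with (3.3) gives

$$(A.7)\qquad \langle P_{n+j},P_{n+l}\rangle=\eta_{n-d}\,S_{jl},\qquad -d\leq j,l\leq d-1.$$

*Step 4: reduction to order $d$.* On the right of (A.3), we may replace $1,\ldots,y^{n-d-1}$ by $P_0,\ldots,P_{n-d-1}$. We may also remove from the last $d$ arguments their components along these polynomials. Neither operation changes $\Psi$. By (A.4), the last $d$ arguments become congruent to

$$\hat g_i=\sum_{l=-d}^{d-1}\bigl(T(t)L\bigr)_{il}\,P_{n+l},\qquad -d\leq i\leq-1.$$

By (A.7), the matrix $[\langle\hat g_i,\hat g_j\rangle]$ equals $\eta_{n-d}G(t)$.

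If $n>d$, the only argument that pairs nontrivially with $P_1$ is $P_0$. Expansion along the row of $P_1$ removes these two arguments and contributes the factor $\varepsilon_{01}$. Repeating with $P_3,\ldots,P_{n-d-1}$, we obtain

$$\Psi(g_0,\ldots,g_{n-1})\equiv\eta_{n-d}^{\,d/2}\Biggl(\prod_{\substack{0\leq J<n-d\\J\text{ even}}}\varepsilon_{J,J+1}\Biggr)\operatorname{Pf}G(t).$$

The prefactor is positive and does not depend on $t$. Dividing by the value at $t=0$ and using (A.2) proves (3.4) under (A.1).

*Step 5: general parameters.* Fix $X$ and $k\leq d$. Let $\Delta(R,c)$ be the difference between the coefficients of $t^k$ on the two sides of (3.4). It is a rational function of $c$ and the three coefficients of $R$. By (2.1), (3.1)–(3.3) and part (a), it becomes a polynomial after multiplication by a power of

$$\prod_{|i|<2d}(2c+i)\prod_{-d<s<-1}R(s/2)R(-c-s/2).$$

This product is nonzero exactly at the $d$-regular pairs.

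Substitute $R(s)=(a+s)(b+s)$ in that polynomial. For each of the infinitely many values $a=n/2$ allowed in (A.1), it vanishes on a nonempty open set of real pairs $(b,c)$. It therefore vanishes for all complex $a$, $b$ and $c$. Thus $\Delta=0$ at every $d$-regular pair for which $R$ is a monic quadratic.

Now replace $R$ by $\rho R$, with $\rho\neq0$. The term $F_k$ is multiplied by $\rho^k$. The entry $L_{il}$ is multiplied by $\rho^{i-l}$, and $S_{jl}$ by $\rho^{j+l+2d-1}$. Hence $G_{ij}(t)$ becomes $\rho^{i+j+2d-1}G_{ij}(\rho t)$, and the Pfaffian ratio at $t$ becomes the original ratio at $\rho t$. It follows that

$$\Delta(\rho R,c)=\rho^k\Delta(R,c).$$

So $\Delta$ vanishes whenever $R$ has degree exactly two. The $d$-regular pairs form an open set on which $\Delta$ is continuous, so it also vanishes when $R$ has lower degree. □

**Proofs of results stated in Section 4.**

PROOF OF THEOREM 4.1. We begin with part (a), and first suppose that $(R,c)$ is $d$-regular.

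Recursion (3.5) gives $f_0,\ldots,f_d$ in $O(d^2)$ operations. The matrix $LSL'$ costs $O(d^3)$. Modulo $t^{d+1}$,

$$G_{ij}(t)\equiv\sum_{\substack{r,s\geq0\\r+s\leq d}}f_rf_s\,(LSL')_{i+r,\,j+s}\,t^{r+s}.$$

Thus $G(t)$ and $H(t)=G(0)^{-1}G(t)$ cost $O(d^4)$ operations. By (3.4),

$$(A.8)\qquad \Biggl(\sum_{k=0}^dF_kt^k\Biggr)^2\equiv\det H(t).$$

Because $H(0)=I$, every pivot in Gaussian elimination on $H(t)$ has constant term one. The determinant therefore requires $O(d^3)$ additions and multiplications of truncated series, and at most $d$ inversions. A multiplication costs $d^{1+o(1)}$ operations [5], and an inversion costs $O(d^2)$ by direct recursion. The square root with constant term one is unique and is found recursively in $O(d^2)$ operations. The total is $d^{4+o(1)}$.

For a general pair $(R,c)$, define

$$\mathcal B=\{(i,j):i\leq m,\ ij\leq d\},\qquad \Pi(\tau)=\prod_{(i,j)\in\mathcal B}(c+\tau+\gamma_{ij}).$$

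We have $|\mathcal B|\leq d(1+\ln d)$, and $\Pi(0)\neq0$ by assumption. A partition containing the box $(i,j)$ has size at least $ij$. Hence every partition in (2.1) with $k\leq d$ is contained in $\mathcal B$. It follows that

$$\varphi_k(\tau)=\Pi(\tau)\,F_k(R+\tau^3,\,c+\tau;\,X)$$

is a polynomial in $\tau$ of degree at most $J=2d+|\mathcal B|$. Here $R+\tau^3$ denotes the polynomial $s\mapsto R(s)+\tau^3$, which still has degree at most two in $s$.

The pair $(R+\tau^3,c+\tau)$ violates condition (i) of Definition 3.1 for at most $4d$ values of $\tau$. Condition (ii) excludes the roots of at most $2d$ monic cubics in $\tau$. Therefore at least $J+1$ of the integers $0,\ldots,J+10d$ give $d$-regular pairs, and direct testing finds them.

We compute all the $\varphi_k$ at $J+1$ such integers by the method above. Lagrange interpolation then gives $F_k=\varphi_k(0)/\Pi(0)$. Since $J=O(d\ln d)$, the total cost is $d^{5+o(1)}$.

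For part (b), call a rational number *short* if its length is polynomial in $d$ and the input length. The traces are short. So are the $f_k$, as seen from

$$f(z)\equiv\sum_{j=0}^d\frac1{j!}\Biggl(\sum_{i=1}^d\frac{\operatorname{tr}(X^i)}{2i}z^i\Biggr)^j\pmod{z^{d+1}}.$$

At each interpolation point, the entries of $L$ and $S$ are products of $O(d)$ short numbers. The matrix $G(0)$ can be inverted exactly in polynomial time [8]. Hence the coefficients of $H(t)$ are short and have a short common denominator.

To control intermediate results, we use the following consequence of (A.8) in place of elimination:

$$\sum_{k=0}^dF_kt^k\equiv\sum_{j=0}^d\frac{Z(t)^j}{j!},\qquad Z(t)=\sum_{i=1}^d\frac{(-1)^{i-1}}{2i}\operatorname{tr}\bigl\{(H(t)-I)^i\bigr\}.$$

Only powers of order at most $d$ occur, so all numerators and denominators remain short. Finally, Lagrange's formula is a sum of $J+1$ products of $O(J)$ short numbers. The whole computation therefore takes polynomially many bit operations. □

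PROOF OF THEOREM 4.2. Let $A$ be the least integer allowed in Lemma 2.1, and put $C=1+A/\delta$. Since $c$ is rational, $\ln C$ is bounded by a polynomial in the input length.

For part (a), choose an even $d$ just above

$$\max\{6eAm\xi,\ B+\log_2C\}.$$

Using $k!\geq(k/e)^k$, Lemma 2.1 gives $|F_k|\leq C2^{-k}$ for $k>d$. The omitted terms therefore total at most $C2^{-d}\leq2^{-B}$.

For part (b), put $\zeta=1-\xi$. We have $\ln\{21(k+1)\}\leq4\sqrt k$ for $k\geq1$, and $\xi^k\leq e^{-\zeta k}$. Hence $|F_k|\leq Ce^{-\zeta k/2}$ whenever $k\geq(16mA/\zeta)^2$. Choose an even $d$ just above

$$\max\left\{\Bigl(\frac{16mA}\zeta\Bigr)^2,\ \frac2\zeta\Bigl(B+\ln\frac{2C}\zeta\Bigr)\right\}.$$

The omitted terms total at most $(2C/\zeta)e^{-\zeta d/2}\leq2^{-B}$.

In both cases, $d$ is polynomial in the stated quantities. Theorem 4.1(b) computes the partial sum exactly. □

**Proofs of results stated in Section 5.**

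PROOF OF COROLLARY 5.1. The argument of ${}_0F_1$ is a product of two positive semidefinite matrices. Its eigenvalues are nonnegative, so its trace can serve as $\xi$. Also, $n/2>(m-1)/2$.

All terms of the series are nonnegative, and $F_0=1$. The function and its partial sums are therefore at least one. The error in the logarithm is then at most the error in the function, which Theorem 4.2(a) controls.

The remaining terms of $\ln g$ involve only rational numbers, their logarithms and $\ln\pi$, because the gamma function is evaluated at half-integers. They can be computed to the required accuracy in polynomial time. □

PROOF OF COROLLARY 5.2. The argument $\Omega U/2$ has order $r$ and nonnegative eigenvalues. Its trace is at most $\operatorname{tr}\Omega/2$. Both parameters exceed $(r-1)/2$, so all terms of the series are nonnegative. The proof of Corollary 5.1 now applies. □

## REFERENCES

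[1] Adler, M., Forrester, P. J., Nagao, T. and van Moerbeke, P. (2000). Classical skew orthogonal polynomials and random matrices. *J. Stat. Phys.* **99** 141–170.

[2] Anderson, T. W. (1946). The non-central Wishart distribution and certain problems of multivariate statistics. *Ann. Math. Statist.* **17** 409–431.

[3] Bonzom, V., Chapuy, G. and Dołęga, M. (2023). $b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral. *Int. Math. Res. Not.* **2023** 12172–12230.

[4] Butler, R. W. and Wood, A. T. A. (2002). Laplace approximations for hypergeometric functions with matrix argument. *Ann. Statist.* **30**1155–1177.

[5] Cantor, D. G. and Kaltofen, E. (1991). On fast multiplication of polynomials over arbitrary algebras. *Acta Inform.* **28** 693–701.

[6] Constantine, A. G. (1963). Some non-central distribution problems in multivariate analysis. *Ann. Math. Statist.* **34** 1270–1285.

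[7] de Bruijn, N. G. (1955). On some multiple integrals involving determinants. *J. Indian Math. Soc.* **19** 133–151.

[8] Edmonds, J. (1967). Systems of distinct representatives and linear algebra. *J. Res. Nat. Bur. Standards* **71B** 241–245.

[9] Gross, K. I. and Richards, D. St. P. (1989). Total positivity, spherical series, and hypergeometric functions of matrix argument. *J. Approx. Theory* **59** 224–246.

[10] Gupta, R. D. and Richards, D. St. P. (1985). Hypergeometric functions of scalar matrix argument are expressible in terms of classical hypergeometric functions. *SIAM J. Math. Anal.* **16** 852–858.

[11] Hashiguchi, H., Numata, Y., Takayama, N. and Takemura, A. (2013). The holonomic gradient method for the distribution function of the largest root of a Wishart matrix. *J. Multivariate Anal.* **117** 296–312.

[12] Herz, C. S. (1955). Bessel functions of matrix argument. *Ann. of Math.* **61** 474–523.

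[13] James, A. T. (1964). Distributions of matrix variates and latent roots derived from normal samples. *Ann. Math. Statist.* **35** 475–501.

[14] Kaneko, J. (1993). Selberg integrals and hypergeometric functions associated with Jack polynomials. *SIAM J. Math. Anal.* **24** 1086–1110.

[15] Knop, F. and Sahi, S. (1997). A recursion and a combinatorial formula for Jack polynomials. *Invent. Math.* **128** 9–22.

[16] Koev, P. and Edelman, A. (2006). The efficient evaluation of the hypergeometric function of a matrix argument. *Math. Comp.* **75** 833–846.

[17] Macdonald, I. G. (1995). *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford Univ. Press, Oxford.

[18] Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley, New York.

[19] van de Leur, J. (2001). Matrix integrals and the geometry of spinors. *J. Nonlinear Math. Phys.* **8** 288–310.
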